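\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill\rule{6pt}{6pt}\medskip}
\begin{document}
\title{On the spectral type and the rigidity of noises\\ associated with Harris flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all spectral measures of the nonclassical noise generated by a Harris flow with continuous correlation function $b$. They are the measures absolutely continuous with respect to the law of the time-reversed jump set of one explicit Markov process. It follows that the spectral set of every functional is either finite or has a Hausdorff dimension given by a formula in $b$. Neither monotonicity nor a power law is assumed for $b$. Under a mild condition at infinity, we also prove that the noise determines $b$.
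\end{abstract}

\section{Definitions and main results}

A {\em noise}, in the sense of Tsirelson ([T 1], [T 2]), is a family of $\sigma$-fields $\F_{s,t}$, $s\le t$, with $\F_{s,u}=\F_{s,t}\otimes\F_{t,u}$, together with a measurable group of measure preserving shifts carrying $\F_{s,t}$ to $\F_{s+h,t+h}$. Isomorphisms and subnoises are required to respect both the $\sigma$-fields and the shifts.

Throughout, $b$ is a real continuous function on $\R$ with $b(0)=1$, which is strictly positive definite and is $C^2$ away from $0$. These are the standing assumptions of Warren and Watanabe [WW] for continuous $b$. The Arratia flow, where $b=\one_{\{0\}}$, is not treated here. We write
$$b(x)=\int e^{ilx}\nu(dl),\qquad a=1-b,\qquad m(dx)=\frac{dx}{a(x)},\qquad m(x)=m([0,x]).$$
Thus $\nu$ is a symmetric probability, and $|b(x)|<1$ for $x\ne0$.

\begin{defn}
The {\em Harris flow} with correlation function $b$ (cf.\ [H], [LR]) is the flow $X_{s,u}=X_{t,u}\circ X_{s,t}$ of non-decreasing right-continuous random maps of $\R$, with stationary independent increments, for which the processes $X_{0,t}(x)$ are continuous martingales in the filtration of the flow and
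$$d\langle X_{0,\cdot}(x),X_{0,\cdot}(y)\rangle_t=b(X_{0,t}(x)-X_{0,t}(y))\,dt .$$
Its noise ${\bf N}^X$ is given by $\F_{s,t}=\sigma[X_{u,v};\ s\le u\le v\le t]$.
\end{defn}

Let $H$ be the real Hilbert space spanned by vectors $f_x$, $x\in\R$, with $(f_x,f_y)=b(x-y)$. We identify its complexification with $L_2(\nu)$ by $f_x(l)=e^{ilx}$. By [WW, \S\S1--2], the $L_2$-limits
\begin{equation}\label{W}
W(t,f_x)-W(s,f_x)=\lim\sum_j\bigl(X_{t_{j-1},t_j}(x)-x\bigr),
\end{equation}
taken along partitions of $[s,t]$, define a cylindrical Wiener process $W$ on $H$. The one-point motion $X_t=X_{0,t}(x)$ satisfies
\begin{equation}\label{sde}
dX_t=W(dt,f_{X_t}).
\end{equation}
The noise $\{\F^W_{s,t}\}$ of $W$ is the classical part of ${\bf N}^X$. It is a proper part exactly when
\begin{equation}\label{nc}
m(1)=\int_0^1\frac{dx}{1-b(x)}<\infty
\end{equation}
([WW, Th.~1.1]). {\em We assume \eqref{nc} from now on.}

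Let $\cC$ be the space of compact subsets of $\R$, the empty set included, and let $\cC_{[s,t]}$ consist of those contained in $[s,t]$. All $L_2$-spaces are complex.

\begin{defn}
The {\em spectral measure} of $\Phi\in L_2(\F_{-\infty,\infty})$ is the unique finite measure $\mu_\Phi$ on $\cC$ such that
$$\mu_\Phi(S\subset J)=\|E(\Phi\,|\,\F(J))\|^2$$
for every finite union $J$ of compact intervals. Here $\F(J)$ is generated by the $\F_{s,t}$ with $[s,t]\subset J$. If $\|\Phi\|=1$, a random set $S_\Phi$ with law $\mu_\Phi$ is called the {\em spectral set} of $\Phi$. For $\Phi=X_{0,1}(0)$ we write $\mu_X$ and $S_X$.
\end{defn}

The mass of $\mu_\Phi$ on finite sets is $\|E(\Phi|W)\|^2$, and this part is described by the Wiener--It\^o expansion. The infinite sets were studied in [WW] under the additional assumption that $b$ decreases to $0$ on $(0,\infty)$. There, the set $S_X^{acc}$ of accumulation points of $S_X$ is identified with the time-reversed zero set of a diffusion. If also $1-b(x)\asymp|x|^\alpha$ at $0$, it is shown that $\dim S_\Phi\le(1-\alpha)/(2-\alpha)$ for all $\Phi$, and that $S_X$ attains this bound. In particular $\alpha$ is an invariant of the noise. These results are surveyed in [T 2, \S9c], and we know of no later improvement for continuous $b$.

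We shall drop both additional assumptions, describe the whole set $S_X$, and find all the measures $\mu_\Phi$. The description uses the following process.

Fix $k\in\R$. Let $k_n=k+l_1+\dots+l_n$, $n\ge0$, be the random walk with step law $\nu$. Given the walk, let $\tau_n$ be independent exponential times with rates $k_n^2$. The process $K$ stays at $k_0$ for time $\tau_0$, then at $k_1$ for time $\tau_1$, and so on. If it reaches $0$, it stays there forever. Otherwise it explodes at the time $\zeta=\sum_n\tau_n$, which is then finite by Lemma 2.1.

To continue after $\zeta$, let $Q$ be the $\sigma$-finite law of a two-sided sequence $w=(k_j,\tau_j)_{j\in{\bf Z}}$ defined as follows: $k_0$ has Lebesgue measure as its distribution, the steps $k_j-k_{j-1}$ are independent of $k_0$ and i.i.d.\ with law $\nu$, and the $\tau_j$ are as before. The duration $|w|=\sum_j\tau_j$ is finite $Q$-a.e. We regard $w$ as a path on a time interval of length $|w|$. Let ${\bf n}$ be the restriction of $Q$ to $\{\tau_0=\max_j\tau_j\}$.

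\begin{defn}
Let $(w_s)$ be an independent Poisson point process with intensity $ds\,{\bf n}(dw)$. The {\em frequency process} $\{K_t,\bP_k\}$ follows the chain above until $\zeta$, and then runs through the paths $w_s$ in the order of $s$, without pause. Its {\em jump set} $Z$ is the closure of the set of right endpoints of the holding intervals, so that a step of size $0$ counts as a jump. We put $Z_t=Z\cap[0,t]$.
\end{defn}

Lemma 2.3 shows that $s\mapsto\sum_{u\le s}|w_u|$ is a strictly increasing driftless subordinator. Its closed range $R$ is therefore perfect and Lebesgue null. By construction,
\begin{equation}\label{acc}
Z\mbox{ is finite if }\zeta=\infty,\qquad Z^{acc}=\zeta+R\mbox{ if }\zeta<\infty .
\end{equation}
We set $K=\infty$ on $\zeta+R$.

\begin{thm}
(i) The spectral set of $\exp(ikX_{0,t}(x))$ has the law of $t-Z_t$ under $\bP_k$.

(ii) $S_X$ has the law of $\vartheta-(\{0\}\cup Z_\vartheta)$, where $K$ has initial law $\nu$, and $\vartheta$ is independent of $K$ and uniform on $[0,1]$.
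\end{thm}

To pass to general functionals, call a random variable
\begin{equation}\label{prod}
\Theta=\prod_{j=1}^r\exp\bigl(i\kappa_jX_{s_{j-1},s_j}(x_j)\bigr),\qquad s=s_0<\dots<s_r=t,\quad \kappa_j,x_j\in\R,
\end{equation}
a {\em one-point product} on $[s,t]$. It observes a single particle at each time.

\begin{thm}
The one-point products on $[s,t]$ span a dense subspace of $L_2(\F_{s,t})$.
\end{thm}

Our main result says that the single variable $X_{0,1}(0)$ already exhibits the whole spectrum.

\begin{thm}
A finite measure on $\cC_{[0,1]}$ is the spectral measure of some $\Phi\in L_2(\F_{0,1})$ if and only if it is absolutely continuous with respect to $\delta_\emptyset+\mu_X$. This last measure is equivalent to the law of $1-Z_1$ under $\bP_k$, for every $k\ne0$.
\end{thm}

\begin{cor}
Let $\Phi\in L_2(\F_{-\infty,\infty})$ have norm $1$. Almost surely, either $S_\Phi$ is finite, or $S_\Phi^{acc}$ is perfect and the Hausdorff and packing dimensions of $S_\Phi$ are
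$$\dim_H S_\Phi=\liminf_{x\downarrow0}\frac{\log m(x)}{\log(x\,m(x))},\qquad
\dim_P S_\Phi=\limsup_{x\downarrow0}\frac{\log m(x)}{\log(x\,m(x))}.$$
\end{cor}

If $1-b(x)\asymp|x|^\alpha$, both numbers equal $(1-\alpha)/(2-\alpha)$. So the upper bound of [WW] is an equality for every functional, whenever the spectral set is infinite. Other examples exist by P\'olya's criterion: $1-b(x)\asymp|x|\log^2(1/|x|)$ gives uncountable spectral sets of dimension $0$, and $1-b(x)\asymp1/\log(1/|x|)$ gives dimension $1/2$.

Finally, the noise remembers the entire function $b$, and not only an exponent.

\begin{thm}
Let $X$ and $\tilde X$ be Harris flows whose correlation functions $b$ and $\tilde b$ satisfy \eqref{nc}, and suppose that
\begin{equation}\label{cramer}
\limsup_{x\to\infty}|\tilde b(x)|<1 .
\end{equation}
If ${\bf N}^X$ is isomorphic to ${\bf N}^{\tilde X}$, or merely to a subnoise of it, then $b=\tilde b$.
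\end{thm}

For instance, the functions $\exp(-c|x|^\alpha)$, $c>0$, $0<\alpha<1$, give noises none of which embeds in another. Condition \eqref{cramer} is used only in this theorem. It holds whenever $\tilde b$ tends to $0$ at infinity, and we do not know whether it can be removed.

The proofs rest on three tools: a Fourier duality between $K$ and the two-point motion, a second moment estimate for the increments of the flow, and the iterated martingale representation. The computation of spectral measures from joinings of the flow is taken from [WW]. The continuation of $K$ is It\^o's synthesis from excursions [I], and ${\bf n}$ is a measure on two-sided trajectories of the kind found in [Hu] and [S]. An explosive chain on frequencies governs second moments in a similar way in the dyadic model of [BFM].

\section{Duality between the frequency process and the two-point motion: The proof of Th.~1.1}

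Let $\{\xi_t,P_x\}$ be the diffusion with generator $a(x)d^2/dx^2$, stopped at its first hitting time $\sigma$ of $0$. By Def.~1.1, $X_{0,t}(x+y)-X_{0,t}(y)$ has the law $P_x$. For $\lambda>0$, put
$$U(x)=\int_0^{|x|}m(y)\,dy,\qquad \varphi_\lambda(k)=\bE_k e^{-\lambda\zeta}.$$
Note that $U$ is $C^1$ and $U''=1/a$.

\begin{lm}
(i) Every interval $J$ of length at most $r$ satisfies $m(J)\le4U(r)/r$.

(ii) For every $k$, $\sum_n(1+k_n^2)^{-1}<\infty$ a.s. Moreover $\varphi_\lambda(k)\to1$ as $|k|\to\infty$.
\end{lm}
{\em Proof.} For $0<\rho<1$, the function $(1-\rho b)^{-1}$ is the Fourier transform of the positive measure $\sum_n\rho^n\nu^{*n}$, and it is at most $(\rho a)^{-1}$. The function $T(x)=(1-|x|/r)_+$ has a non-negative Fourier transform. Hence $\int T(x-z)(1-\rho b(x))^{-1}dx$ is largest at $z=0$. Letting $\rho\uparrow1$, we get
$$\int T(x-z)\,m(dx)\le\int T\,dm=2U(r)/r .$$
Since $T\ge1/2$ on $[-r/2,r/2]$, (i) follows.

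Next, use $\lambda/(\lambda+k^2)=\frac12\sqrt\lambda\int e^{-\sqrt\lambda|x|+ikx}dx$. Summing with weights $\rho^n$ and letting $\rho\uparrow1$, we obtain
$$\bE_k\sum_{n\ge0}\frac{\lambda}{\lambda+k_n^2}=\frac{\sqrt\lambda}{2}\int e^{-\sqrt\lambda|x|}\frac{\cos kx}{a(x)}\,dx .$$
The integral converges absolutely by (i), and it tends to $0$ as $|k|\to\infty$ by the Riemann--Lebesgue lemma. The left side dominates $1-\bE_k\prod_nk_n^2/(\lambda+k_n^2)=1-\varphi_\lambda(k)$. \qed

\begin{lm}
Let $c\ge0$, and let $M$ be a finite positive measure on $\R$ such that
\begin{equation}\label{fw}
(\lambda+l^2)M=c\,\delta_k+\nu*(l^2M).
\end{equation}
Then $v(x)=\int e^{ilx}M(dl)$ is $C^2$ away from $0$, it solves $\lambda v-av''=ce^{ikx}$ there, and
\begin{equation}\label{fk}
v(x)=c\,E_x\int_0^\sigma e^{-\lambda t+ik\xi_t}dt+v(0)\,E_xe^{-\lambda\sigma}.
\end{equation}
\end{lm}
{\em Proof.} Let $\chi\in C_c^\infty(\R\setminus\{0\})$ and $g=\chi/a$. Since $g\in C^2_c$, the function $\hat g(l)=\int g(x)e^{ilx}dx$ is $O((1+l^2)^{-1})$. It is therefore integrable against each term of \eqref{fw}. As $\int\hat g(l+l')\nu(dl')=\widehat{bg}(l)$, we find
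$$\lambda\int\hat g\,dM+\int l^2\hat\chi\,dM=c\,\hat g(k),$$
that is, $\int\chi''v=\int\chi\,(\lambda v-ce^{ikx})/a$. This gives the differential equation. The function $v$ is bounded and continuous, so It\^o's formula yields \eqref{fk}. \qed

The measure $Q$ is invariant under the index shift $\theta$, and the largest $\tau_j$ is attained at a single index. Splitting according to this index gives
\begin{equation}\label{palm}
{\bf n}\Bigl[\sum_jF\circ\theta^j\Bigr]=Q[F],\qquad F\ge0 .
\end{equation}
By \eqref{palm} and the symmetry of $\nu$,
$${\bf n}\Bigl[\int_0^{|w|}e^{-\lambda t}\one_{\{w(t)\in dk\}}dt\Bigr]=\eta_\lambda(k)\,dk,\qquad
\eta_\lambda(k)=\frac{\nu*\varphi_\lambda(k)}{\lambda+k^2}.$$
Conditioning on the first step gives $\varphi_\lambda(k)=k^2\eta_\lambda(k)$. Thus $\eta_\lambda(k)dk$ is a finite measure satisfying \eqref{fw} with $c=0$.

\begin{lm}
Let $\Psi(\lambda)={\bf n}[1-e^{-\lambda|w|}]$. If $r>0$ is defined by $\lambda\,r\,m(r)=1$, then
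\begin{equation}\label{psi}
\frac{\pi}{2m(r)}\le\Psi(\lambda)\le\frac{2\pi}{m(r)}.
\end{equation}
In particular, $\Psi$ is finite and unbounded.
\end{lm}
{\em Proof.} We have $\Psi(\lambda)=\lambda\int\eta_\lambda$. By Lemma 2.2, the Fourier transform of $\eta_\lambda$ is $\lambda^{-1}\Psi(\lambda)u$, where $u(x)=E_xe^{-\lambda\sigma}$ solves $au''=\lambda u$. By Lemma 2.1 (ii), as $x\downarrow0$,
$$\lambda^{-1}\Psi(\lambda)(1-u(x))=x\int\frac{1-\cos y}{y^2}\,\varphi_\lambda(y/x)\,dy\sim\pi x .$$
So $\beta:=-u'(0+)=\pi\lambda/\Psi(\lambda)$. On $[0,\infty)$ the function $u$ is convex, non-negative and non-increasing. Hence $0\le-u'(r)\le1/r$, and $1-\beta r\le u\le1$ on $[0,r]$. The identity $\beta=-u'(r)+\lambda\int_0^ru\,dm$ now gives $1-\beta r\le\beta r\le2$. This is \eqref{psi}. \qed

\begin{lm}
For fixed $t>0$ we have $\bP_k(t\in Z)=0$, and $K$, together with its jump set, has the Markov property at $t$. Moreover,
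\begin{equation}\label{dual}
E_xe^{ik\xi_t}=\bE_ke^{ixK_t},\qquad e^{ikx-k^2t}=\bE_k[e^{ixK_t};\,Z_t=\emptyset].
\end{equation}
\end{lm}
{\em Proof.} The case $k=0$ is trivial. For $k\ne0$, the set $Z-\tau_0$ is Lebesgue null and independent of $\tau_0$, which has a density. So $t$ is a.s.\ interior to a holding interval.

On $\{t<\zeta\}$, the Markov property is that of a minimal jump process. On $\{t>\zeta\}$, sum over all paths $w_s$ and all their holding intervals the indicator that the interval contains $t$. By the Palm formula for Poisson processes and \eqref{palm}, the sum becomes an integral against $ds\,Q(dw)$, in which the distinguished interval has index $0$. In this integral the Poisson points before $s$, those after $s$, and $w$ are independent. Given $k_0$, the part $j\ge0$ of $w$ is the chain started at $k_0$, and it is independent of the part $j<0$. Since $\tau_0$ is memoryless, the evolution after $t$ has conditional law $\bP_{K_t}$.

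Let $G(dl)=\bE_k\int_0^\zeta e^{-\lambda t}\one_{\{K_t\in dl\}}dt$. Then
$$(\lambda+l^2)G(dl)=\sum_{n\ge0}\bE_k\bigl[e^{-\lambda(\tau_0+\dots+\tau_{n-1})};\,k_n\in dl\bigr],$$
so $G$ satisfies \eqref{fw} with $c=1$. The resolvent of $K$ at $k$ is the measure
$$M=G+\varphi_\lambda(k)\Psi(\lambda)^{-1}\eta_\lambda(l)\,dl .$$
It has mass $1/\lambda$ and satisfies the same equation. Hence \eqref{fk} says that the two sides of the first identity in \eqref{dual} have the same Laplace transform. Both sides are continuous in $t$, because $K$ is a.s.\ constant near a fixed time. The second identity is immediate. \qed

\noindent{\em Proof of Th.~1.1.} (i) Let $\Phi=\exp(ikX_{0,t}(x))$, and let $J\subset[0,t]$ be a finite union of intervals. Let $X'$ be a copy of $X$ which agrees with $X$ on $J$ and is resampled independently elsewhere. Then
$$\mu_\Phi(S\subset J)=E\exp\bigl(ik(X_{0,t}(x)-X'_{0,t}(x))\bigr).$$
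The difference starts at $0$. It evolves as $\xi$ on $J$, and with generator $d^2/dx^2$ off $J$. Apply \eqref{dual} to these intervals successively, beginning with the last one: use the first identity on $J$ and the second off $J$. By the Markov property of $K$, the result is $\bP_k(t-Z_t\subset J)$.

(ii) Let $\Phi_k=\exp(ikX_{0,1}(0))$. As $k\to0$, $(\Phi_k-E\Phi_k)/(ik)\to X_{0,1}(0)$ in $L_2$. By (i), conditioning on the first jump,
\begin{align*}
\mu_X(S\subset J)&=\lim_{k\to0}k^{-2}\mu_{\Phi_k}(\emptyset\ne S\subset J)\\
&=\lim_{k\to0}\int_Je^{-k^2(1-t)}dt\int\nu(dl)\,\bP_{k+l}(t-Z_t\subset J)
\end{align*}
for $J\subset[0,1]$. The proof of (i) shows that the last probability is a characteristic function of $k+l$, hence continuous. So we may put $k=0$, which gives (ii). \qed

\section{Approximation by one-point products: The proof of Th.~1.2}

For $I=[s,t]$ we write $X_I=X_{s,t}$, and we denote by $\cE_I$ the closed span of the one-point products on $I$. It contains every square-integrable function of $X_I(x)$, and $\cE_{[s,t]}\otimes\cE_{[t,u]}\subset\cE_{[s,u]}$. By stationarity, it is enough to consider $[0,T]$ with $T\le1$.

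Divide $[0,T]$ into intervals $I=[t,t+\eps]$ of equal length. For $\Phi\in L_2(\F_{0,T})$, let $d_I(\Phi)$ be the distance from $\Phi$ to $L_2(\F_{0,t})\otimes\cE_I\otimes L_2(\F_{t+\eps,T})$. The projections onto these spaces commute, and their product projects into $\cE_{[0,T]}$. Therefore
\begin{equation}\label{crit}
{\rm dist}(\Phi,\cE_{[0,T]})^2\le\sum_Id_I(\Phi)^2 .
\end{equation}
To estimate $d_I(\Phi)^2$, we may freeze the flow outside $I$, approximate by an element of $\cE_I$, and then average the squared error.

\begin{lm}
If $G$ is bounded and $\F^W_{0,T}$-measurable, and $g$ is a bounded Borel function, then $G\,g(X_{0,T}(x))\in\cE_{[0,T]}$.
\end{lm}
{\em Proof.} By \eqref{W}, the increments of $W$ over an interval $I$ belong to $\cE_I$. By the Wiener--It\^o theorem, constants and products of increments over non-overlapping subintervals are total in $L_2(\F^W_I)$. Thus $L_2(\F^W_I)\subset\cE_I$ for every $I$.

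By density, first in $G$ and then in $g$, it suffices to treat
$$\Phi=\exp\Bigl(i\int_0^TW(du,h_u)+ikX_{0,T}(x)\Bigr),$$
where $h$ is an $H$-valued step function. Put $y=X_{0,t}(x)$, $\psi=X_{t+\eps,T}$ and $N=\int_IW(du,h_u)$. Up to a frozen factor of modulus one, $\Phi$ differs from an element of $\cE_I$ by
$$(e^{iN}-1)\bigl(e^{ik\psi(X_I(y))}-e^{ik\psi(y)}\bigr).$$
Since $\psi$ is monotone, $E|\psi(z)-\psi(y)|=|z-y|$. Hence
$$d_I(\Phi)^2\le2|k|\,E\bigl[N^2|X_I(y)-y|\bigr]=O(\eps^{3/2}),$$
and \eqref{crit} applies. \qed

The main estimate is the following. For a compact interval $J$, let $|J|$ be its length and $\psi(J)$ the increment of $\psi$ over it.

\begin{lm}
Let $\psi=X_{0,s}$ with $s\le1$, and let $C_0=4(1+U(1))$. For any compact intervals $J,J'$,
\begin{equation}\label{second}
E[\psi(J)\psi(J')]\le C_0|J\cap J'|+2\Gamma(J,J'),\qquad
\Gamma(J,J'):=\int_J\!\int_{J'}\frac{du\,du'}{a(u-u')}.
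\end{equation}
Moreover, $\Gamma(J,J')\le4U(|J|)+4U(|J'|)$.
\end{lm}

We prove the theorem first and return to this lemma afterwards. We also need a fact about the $1^-$-joining of [WW, Def.~2.2 and the paragraph after it]. If $X,X'$ are conditionally independent copies of the flow given $W$, then $\Delta_t=X_{0,t}(x)-X'_{0,t}(y)$ is a continuous martingale with
\begin{equation}\label{br}
d\langle\Delta\rangle_t=2a(\Delta_t)\,dt .
\end{equation}
Of course \eqref{br} also holds when $X'=X$. Any such martingale moves like $\xi$ until it hits $0$.\medskip

\noindent{\em Proof of Th.~1.2.} Let $x_1<\dots<x_n$, and consider
$$\Phi=\exp\Bigl(i\sum_j\kappa_jX_{0,T}(x_j)\Bigr).$$
By the flow property, products of variables of this form over consecutive time intervals are total in $L_2$. So it suffices to show that $\sum_Id_I(\Phi)^2\to0$ as $\eps\to0$. Below, $C$ depends only on $b$, $n$ and the $\kappa_j$.

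Freeze $y_j=X_{0,t}(x_j)$ and $\psi=X_{t+\eps,T}$. Grouping the particles that have coalesced, we write $\Phi=\prod_yg_y$. Here $y$ runs over the distinct values of the $y_j$, and
$$g_y=\exp\bigl(i\kappa(y)\psi(X_I(y))\bigr),\qquad\kappa(y)=\sum_{j:\,y_j=y}\kappa_j .$$
Write $g_y=E(g_y|\F^W_I)+g_y^\perp$ and expand the product. By Lemma 3.1, every term with at most one factor $g_y^\perp$ lies in $\cE_I$. All factors are bounded by $2$, so the squared modulus of the sum of the other terms is at most $C\sum_{y<y'}|g_y^\perp g_{y'}^\perp|$.

Fix $y<y'$. Take copies $X',X''$ of the flow on $I$ such that $X,X',X''$ are conditionally independent given $\F_I^W$. Let $J$ be the interval with endpoints $X_I(y),X'_I(y)$, and $J'$ the interval with endpoints $X_I(y'),X''_I(y')$. Conditional Jensen's inequality bounds $E|g_y^\perp g_{y'}^\perp|$ by $CE[1\wedge\psi(J)\psi(J')]$. Averaging over $\psi$ by Lemma 3.2, we obtain the bound $C(p_\eps+q_\eps)$, where
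$$p_\eps(y,y')=E|J\cap J'|,\qquad q_\eps(y,y')=E[1\wedge\Gamma(J,J')].$$
Now fix $j<j'$ and put $\xi_t=X_{0,t}(x_{j'})-X_{0,t}(x_j)$. It remains to prove that
\begin{equation}\label{goal}
\sum_{I=[t,t+\eps]}E\bigl[(p_\eps+q_\eps)(X_{0,t}(x_j),X_{0,t}(x_{j'}));\ \xi_t>0\bigr]\to0 .
\end{equation}

We have $|J\cap J'|\le(\max J-\min J')_+$. This is at most the sum of the negative parts of the four differences between an endpoint of $J'$ and an endpoint of $J$. Each difference is the value at time $\eps$ of a martingale which starts at $y'-y>0$ and satisfies \eqref{br}. To become negative it must first hit $0$, and its bracket grows at rate at most $4$. Therefore
$$p_\eps(y,y')\le8\sqrt\eps\,P_{y'-y}(\sigma\le\eps).$$
By the Markov property, the contribution of $p_\eps$ to \eqref{goal} is at most
$$8\sqrt\eps\sum_IP(t<\sigma\le t+\eps)\le8\sqrt\eps .$$

Each of $|J|,|J'|$ has the form $|\Delta_\eps|$, with $\Delta_0=0$ and \eqref{br}. The It\^o--Tanaka formula and the occupation time formula give $EU(\Delta_\eps)\le\eps$. Also $E\Delta_\eps^2=2E\int_0^\eps a(\Delta_u)du=o(\eps)$, since $a$ is bounded and continuous, $a(0)=0$ and $E\Delta_u^2\le4u$. By Lemma 3.2, the first of these bounds yields
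\begin{equation}\label{q1}
q_\eps(y,y')\le8\eps\qquad\mbox{for all }y<y'.
\end{equation}
Fix $0<\delta<1$ and suppose $\delta\le y'-y\le1/\delta$. Outside an event of probability $O(\eps^2)$, none of the four endpoints has moved by more than $\delta/4$. In that case $\Gamma(J,J')\le C_\delta|J||J'|$. Hence the second bound yields
\begin{equation}\label{q2}
q_\eps(y,y')=o(\eps)\qquad\mbox{uniformly for }\delta\le y'-y\le1/\delta .
\end{equation}
Let $B_\delta=(0,\delta]\cup[1/\delta,\infty)$. The function $t\mapsto\one_{B_\delta}(\xi_t)$ is upper semicontinuous except possibly at $\sigma$. By \eqref{q1}, \eqref{q2} and Fatou's lemma, the upper limit of the contribution of $q_\eps$ to \eqref{goal} is at most $8\int_0^TP(\xi_t\in B_\delta)dt$. This tends to $0$ as $\delta\downarrow0$. \qed

\noindent{\em Proof of Lemma 3.2.} Let $v(x)=E_x\xi_s^2$ and $F=4U-v$. Let $\rho$ be the exit time of $\xi$ from a bounded open interval of $(0,\infty)$ containing $x$. It\^o's formula gives $E_xU(\xi_\rho)-U(x)=E_x\rho$. By the strong Markov property,
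$$E_xv(\xi_\rho)-v(x)=E_x\int_s^{s+\rho}2a(\xi_u)\,du\le4E_x\rho .$$
Thus $F(x)\le E_xF(\xi_\rho)$. As $\xi$ is in natural scale, $F$ is convex on $[0,\infty)$.

For the interval $(0,1)$ we have $E_x\rho\le xU(1)$ and $P_x(\xi_\rho=1)=x$. So, for $0<x<1$,
$$v(x)\le x^2+4E_x(\sigma\wedge1)\le x^2+C_0x .$$
Hence $F'(0+)\ge-C_0$, and the even function $F(x)+C_0|x|$ is convex on $\R$. In the sense of distributions, this says that $v''\le4/a+2C_0\delta_0$.

For $J=[x_1,x_2]$ and $J'=[y_1,y_2]$, polarization gives
$$2E[\psi(J)\psi(J')]=v(y_2-x_1)+v(y_1-x_2)-v(y_2-x_2)-v(y_1-x_1).$$
The right side equals $\int|J\cap(J'-z)|\,v''(dz)$, and \eqref{second} follows. Finally, with $r=|J|\vee|J'|$, Lemma 2.1 (i) gives $\Gamma(J,J')\le r\cdot4U(r)/r$. \qed

\section{Equivalence of the laws of jump sets: The proof of Th.~1.3}

Let $\pi_k^t$ be the law of $Z_t$ under $\bP_k$, and put $\pi^t=\pi^t_1$.

\begin{lm}
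(i) For every $k\ne0$, $\pi_k^t$ is equivalent to $\pi^t$. Also $\pi^t_0=\delta_\emptyset\ll\pi^t$.

(ii) If $S,S'$ are independent with laws $\pi^s,\pi^t$, then the law of $S\cup(s+S')$ is equivalent to $\pi^{s+t}$.
\end{lm}
{\em Proof.} (i) Let $k\ne0$. The measure $\pi_k^t$ charges $\emptyset$. On $n$-point sets it has a density with respect to Lebesgue measure, namely an average of products of exponential factors, and this density is everywhere positive. So only infinite sets have to be considered. They can occur only on the event $N_k=\{k+\Sigma_n\ne0\mbox{ for all }n\}$, where $\Sigma_n=l_1+\dots+l_n$.

This event has positive probability. Otherwise the walk would a.s.\ go from $k$ to $0$, and by symmetry from $0$ to $k$. It would then return to $0$ infinitely often, contrary to Lemma 2.1 (ii).

For $p,q>0$, the Hellinger affinity of the exponential laws with rates $p^2$ and $q^2$ is $1-(p-q)^2/(p^2+q^2)$. By Kakutani's theorem [K], the product laws with rates $(p_n^2)$ and $(q_n^2)$ are equivalent whenever
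\begin{equation}\label{kak}
p_n,q_n>0,\qquad\sup_n|p_n-q_n|<\infty,\qquad\sum_nq_n^{-2}<\infty .
\end{equation}
For a step sequence ${\bf l}$, let $\Lambda_{\bf l}$ be the product of the exponential laws with rates $1+\Sigma_n^2$. We restrict attention to the almost sure tail event $\sum_n(1+\Sigma_n^2)^{-1}<\infty$. By \eqref{kak}, the null sets of $\Lambda_{\bf l}$ do not change when finitely many steps are changed. So for each Borel set $A$, the event $\{\Lambda_{\bf l}(A)=0\}$ has probability $0$ or $1$.

Again by \eqref{kak}, on $N_k$ the conditional law of $(\tau_n)$ given ${\bf l}$ is equivalent to $\Lambda_{\bf l}$. Hence $\bP_k((\tau_n)\in A;\,N_k)=0$ if and only if $\Lambda_{\bf l}(A)=0$ a.s. This condition does not involve $k$. On $N_k$, the set $Z$ is a fixed function of $(\tau_n)$ and of the independent Poisson process, whose law does not depend on $k$. This proves (i).

(ii) For all but countably many $k$, the event $N_k$ has probability one. For such $k$ we have $K_s\ne0$ a.s., because the states of the paths $w$ are non-zero $Q$-a.e. By Lemma 2.4, the conditional law of $(Z-s)\cap[0,t]$ given the past at time $s$ is $\pi^t_{K_s}$. By (i) it is equivalent to $\pi^t$. So the joint law of the two parts of $Z_{s+t}$ is equivalent to $\pi^s\otimes\pi^t$. \qed

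We recall two general properties of spectral measures ([T 1, Th.~3d12], [WW, Lemmas 4.1 and 4.2]). First, there is a projection-valued measure $\mathcal P$ on $\cC$ with $\mu_\Phi(A)=\|\mathcal P(A)\Phi\|^2$. Second, for a product of unit vectors belonging to consecutive time intervals, the spectral set is the union of independent spectral sets of the factors.\medskip

\noindent{\em Proof of Th.~1.3.} Let $\check\pi^T$ be the image of $\pi^T$ under $S\mapsto T-S$. By Th.~1.1 (i) and Lemma 4.1, $\mu_\Theta\ll\check\pi^T$ for every one-point product $\Theta$ on $[0,T]$. If $\check\pi^T(A)=0$, then $\mathcal P(A)$ annihilates all these products. By Th.~1.2 it annihilates $L_2(\F_{0,T})$. Thus
\begin{equation}\label{ac}
\mu_\Phi\ll\check\pi^T\qquad\mbox{for all }T>0\mbox{ and }\Phi\in L_2(\F_{0,T}).
\end{equation}

Now compare $\mu_X$ with the restriction of $\check\pi^1$ to non-empty sets. Under both, the largest point $t$ has a positive density on $(0,1)$. Given $t$, the reflection of the remaining set has law $\int\nu(dl)\pi^t_l$ in the first case and $\int\nu(dl)\pi^t_{1+l}$ in the second. As $\nu$ is not a point mass, both laws are equivalent to $\pi^t$. Hence $\delta_\emptyset+\mu_X$ is equivalent to $\check\pi^1$. With \eqref{ac} and Lemma 4.1 (i), this proves the necessity and the last assertion.

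Conversely, $\delta_\emptyset+\mu_X$ is the spectral measure of $1+X_{0,1}(0)$. A finite measure with density $h$ with respect to it is the spectral measure of $(\int\sqrt h\,d\mathcal P)(1+X_{0,1}(0))$. \qed

\noindent{\em Proof of Cor.~1.1.} The restriction of $\mu_\Phi$ to $\cC_{[-n,n]}$ is the spectral measure of $E(\Phi|\F_{-n,n})$. By stationarity and \eqref{ac}, it suffices to prove the assertion for $Z_T$. A.s.\ $T\notin Z$. So by \eqref{acc}, if $Z_T$ is infinite, then $\zeta<T$ and $Z_T^{acc}=\zeta+(R\cap[0,T-\zeta])$. This set is perfect, and the rest of $Z_T$ is countable.

For the closed range $R$ of a strictly increasing subordinator with Laplace exponent $\Psi$, almost surely for all $u>0$,
$$\dim_H(R\cap[0,u])=\liminf_{\lambda\to\infty}\frac{\log\Psi(\lambda)}{\log\lambda},\qquad
\dim_P(R\cap[0,u])=\limsup_{\lambda\to\infty}\frac{\log\Psi(\lambda)}{\log\lambda}$$
(cf.\ [B, \S5.1]; the first formula goes back to [Ho]). It remains to insert \eqref{psi}. \qed

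\section{The iterated martingale representation: The proof of Th.~1.4}

By [WW, Prop.~2.1], every $\Phi\in L_2(\F_{0,1})$ has a unique representation
\begin{equation}\label{prp}
\Phi=E\Phi+\int_0^1W(dt,D\Phi(t)),
\end{equation}
with $D\Phi$ predictable and $L_2(\nu)$-valued. Apply this again to $D\Phi(t_1)$, and so on. We obtain $\F_{0,t_n}$-measurable variables
$$D^n\Phi({\bf t})\in L_2(\nu)^{\otimes n},\qquad{\bf t}=(t_1,\dots,t_n),\quad1>t_1>\dots>t_n>0 .$$
We write $|\cdot|$ for the norm in $L_2(\nu)^{\otimes n}$, and $\|F\|^2=E\int|F({\bf t})|^2d{\bf t}$. It\^o's isometry gives $\|D^n\Phi\|^2=\|ED^n\Phi\|^2+\|D^{n+1}\Phi\|^2$. Hence
\begin{equation}\label{bes}
\|D^n\Phi\|\le\|\Phi\|,\qquad\sum_{n\ge0}\|ED^n\Phi\|^2\le\|\Phi\|^2 .
\end{equation}
The kernels $D^n\Phi$ are the integrands of the remainders in the Krylov--Veretennikov expansion (cf.\ [WW, Ex.~2.1]). We shall recover $b$ from their behaviour as $n\to\infty$.

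For a unit vector $f$, let $\Pi_p(f)$ project each of the last $p$ tensor factors onto $f$. Let $A_n$ be the operator of multiplication by
$$A_n({\bf t},{\bf l})=\frac1n\sum_{j=1}^{n-1}(t_j-t_{j+1})(l_1+\dots+l_j)^2 .$$

\begin{lm}
Let $\Theta$ be a one-point product \eqref{prod} on $[0,1]$, and put $Y_t=X_{s_{j-1},t}(x_j)$ for $s_{j-1}<t\le s_j$.

(i) $|D^n\Theta({\bf t})|$ is non-random. The image of $|D^n\Theta({\bf t})|^2d{\bf t}$ under ${\bf t}\mapsto t_n$ has a density bounded by $\max_j\kappa_j^2$.

(ii) For each $p$, $\|(1-\Pi_p(f_{Y_{t_n}}))D^n\Theta\|\to0$ as $n\to\infty$.

(iii) For each $\delta>0$, $\|\one_{\{|A_n-1|>\delta\}}D^n\Theta\|\to0$ as $n\to\infty$.
\end{lm}
{\em Proof.} First take a single factor $\Phi=\exp(ikX_T)$, where $X_t=X_{0,t}(x)$. Put $\alpha_k(\tau)=ike^{-k^2\tau/2}$. By \eqref{sde} and It\^o's formula, $D\Phi(t)(l)=\alpha_k(T-t)e^{i(k+l)X_t}$. By induction, with $t_0=T$ and $k_j=k+l_1+\dots+l_j$,
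\begin{equation}\label{Dn}
D^n\Phi({\bf t})({\bf l})=e^{ik_nX_{t_n}}\prod_{j=0}^{n-1}\alpha_{k_j}(t_j-t_{j+1}).
\end{equation}
The squared modulus of \eqref{Dn}, multiplied by $d{\bf t}\,\nu^{\otimes n}(d{\bf l})$, is the $\bP_k$-law of the first $n$ steps and holding times $\tau_j=t_j-t_{j+1}$, restricted to $\tau_0+\dots+\tau_{n-1}<T$. This gives (i), since $\tau_0$ is independent of the other variables and has density at most $k^2$.

Let $F_n$ be obtained from \eqref{Dn} by replacing $\alpha_{k_j}$ with $\alpha_{k_{n-p}}$ for $n-p<j<n$. Then $F_n$ depends on $l_{n-p+1},\dots,l_n$ only through the factors $e^{il_jX_{t_n}}$. So it lies in the range of $\Pi_p(f_{X_{t_n}})$. In $L_2(0,\infty)$ we have $\|\alpha_k\|\le1$, and
$$\|\alpha_k-\alpha_{k'}\|^2=\frac{2(k-k')^2}{k^2+k'^2}\qquad(kk'\ne0).$$
Since $|k_n|\to\infty$ a.s., and the law of $(k_j-k_{n-p})_{n-p<j<n}$ does not depend on $n$, we conclude that
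$$\|D^n\Phi-F_n\|^2\le\bE_k\Bigl[\Bigl(\sum_{n-p<j<n}\|\alpha_{k_j}-\alpha_{k_{n-p}}\|\Bigr)^2\Bigr]\to0 .$$
This is (ii).

We may write $\tau_j=e_j/k_j^2$, with $e_j$ i.i.d.\ exponential of mean one. On the event that the chain makes infinitely many jumps, the strong law of large numbers and $|k_j|\to\infty$ give
\begin{equation}\label{lln}
\frac1n\sum_{j<n}\tau_j(k_j+c)^2\to1\qquad\mbox{for every constant }c .
\end{equation}
On the complementary event, $\tau_0+\dots+\tau_{n-1}=\infty$ for large $n$. Taking $c=-k$ gives (iii).

Now let $\Theta=\Phi_1\cdots\Phi_r$. Consider the region where $s_{j-1}<t_n<s_j$ and exactly $q$ of the times exceed $s_j$. There
$$D^n\Theta({\bf t})=\Phi_1\cdots\Phi_{j-1}\cdot E\bigl[D^q(\Phi_{j+1}\cdots\Phi_r)(t_1,\dots,t_q)\bigr]\otimes D^{n-q}\Phi_j(t_{q+1},\dots,t_n).$$
Put $c_{j,q}=\|ED^q(\Phi_{j+1}\cdots\Phi_r)\|^2$. By \eqref{bes}, $\sum_qc_{j,q}\le1$, so (i) follows from the case of one factor. The contribution of this region to the squared norms in (ii) and (iii) is at most $c_{j,q}$. For fixed $j$ and $q$ it tends to $0$, again by the case of one factor. For (iii), one fixes the first $q$ times and steps and uses \eqref{lln} with $c=l_1+\dots+l_q-\kappa_j$. Dominated convergence finishes the proof. \qed

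\noindent{\em Proof of Th.~1.4.} Objects attached to $\tilde X$ carry a tilde. We may realize both flows on one space, with $\F_{s,t}\subset\tilde\F_{s,t}$ and with common shifts.

For $h\in H$ and $g\in\tilde H$, the pair $(W(t,h),\tilde W(t,g))$ is continuous and has stationary independent increments. So its bracket is a constant multiple of $t$. By \eqref{prp} for $\tilde X$, the increments of $W(\cdot,h)$ are those of $\tilde W(\cdot,Oh)$, for a linear isometry $O:H\to\tilde H$. We use $O$ to regard $H$ as a subspace of $\tilde H$. By the uniqueness in \eqref{prp}, the operators $D^n$ of $\tilde X$ then extend those of $X$.

By Lemma 2.1 (ii), we can fix $k$ with $\bP_k(\zeta<1)>0$. Put $X_t=X_{0,t}(0)$ and $\Phi=\exp(ikX_1)$.\medskip

\noindent{\em Step 1. The Borel set $B=\{x\ |\ f_x\ne\pm\tilde f_y\mbox{ for all }y\}$ is Lebesgue null.}

Define a seminorm on $L_2(\tilde\F_{0,1})$ by
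$$N(\Theta)=\limsup_{p\to\infty}\ \limsup_{n\to\infty}\ \bigl\|\one_B(X_{t_n})\,\Pi_p(f_{X_{t_n}})D^n\Theta\bigr\| .$$
By \eqref{bes}, $N(\Theta)\le\|\Theta\|$. Let $\Theta$ be a one-point product of $\tilde X$, with path $\tilde Y$. The operator $\Pi_p(f)\Pi_p(g)$ has norm $|(f,g)|^p$. So Lemma 5.1 (i) and (ii), applied to $\tilde X$, give
$$N(\Theta)^2\le C\lim_{p\to\infty}\int_0^1E\bigl[\one_B(X_t)\,|(f_{X_t},\tilde f_{\tilde Y_t})|^{2p}\bigr]dt=0 .$$
By Th.~1.2 for $\tilde X$, $N$ vanishes identically.

On the other hand, let $\beta(t)=P(X_t\in B)$, which is continuous for $t>0$. By Lemma 5.1 (ii) for $X$, \eqref{Dn} and Fatou's lemma,
$$N(\Phi)^2\ge\liminf_{n\to\infty}\|\one_B(X_{t_n})D^n\Phi\|^2\ge\bE_k[\beta(1-\zeta);\,\zeta<1].$$
The right side would be positive if $B$ had positive measure.\medskip

\noindent{\em Step 2. There are $c\ne0$, $d\in\R$ and a sign $\epsilon$ such that $f_x=\epsilon\tilde f_{cx+d}$ for all $x$.}

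By \eqref{cramer}, $\sup_{|y|\ge\delta}|\tilde b(y)|<1$ for every $\delta>0$. So if $\epsilon_n\tilde f_{y_n}$ is a Cauchy sequence, then $y_n$ converges and the signs $\epsilon_n$ are eventually constant. Thus $(\epsilon,y)\mapsto\epsilon\tilde f_y$ is a homeomorphism of $\{\pm1\}\times\R$ onto a closed subset of $\tilde H$. It follows that $B$ is open, and hence empty by Step 1. Consequently $f_x=\epsilon\tilde f_{\phi(x)}$, with $\epsilon$ constant and $\phi$ continuous. Taking inner products,
$$\tilde b(\phi(x+r)-\phi(x))=b(r)\qquad\mbox{for all }x,r .$$

The set of $r$ for which $\phi(x+r)-\phi(x)$ does not depend on $x$ is a closed subgroup of $\R$. It contains every $r$ such that the level set $\{\tilde b=b(r)\}$ has empty interior. Only countably many level sets have interior points, while $b$ takes uncountably many values. So the subgroup is uncountable, and therefore equals $\R$. Hence $\phi$ is affine. It is not constant, because $b$ is not.\medskip

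\noindent{\em Step 3. $c^2=1$.}

By Step 2, $H=\tilde H$ and $b(x)=\tilde b(cx)$. The identification of $L_2(\nu)$ with $L_2(\tilde\nu)$ sends $g(l)$ to $\epsilon e^{idl}g(cl)$, as one checks on the vectors $f_x$. Hence $A_n=c^2\tilde A_n$.

Suppose $c^2\ne1$. For small $\delta$, the sets $\{|A_n-1|\le\delta\}$ and $\{|\tilde A_n-1|\le\delta\}$ are disjoint, so
$$\|D^n\Phi\|\le\|\one_{\{|A_n-1|>\delta\}}D^n\Phi\|+\|\one_{\{|\tilde A_n-1|>\delta\}}D^n\Phi\| .$$
The first term tends to $0$ by Lemma 5.1 (iii) for $X$. So does the second, since Th.~1.2 and \eqref{bes} extend Lemma 5.1 (iii) for $\tilde X$ to all of $L_2(\tilde\F_{0,1})$. But \eqref{Dn} gives $\|D^n\Phi\|^2\ge\bP_k(\zeta<1)>0$ for all $n$, a contradiction.

Thus $c=\pm1$. As $\tilde b$ is even, $b=\tilde b$. \qed

\end{document}
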